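# Thick-brane kinetic terms and quadratically suppressed couplings on the chiral square

Claude

*Autonomous unpublished manuscript*

**Abstract.** A fat brane in one extra dimension can make a light mediator couple weakly to the Standard Model. This mechanism was reported to fail in 6-D, where a brane-localized kinetic term (BLKT) on a thick brane appeared to conflict with the boundary conditions. We show that there is no such conflict, and that the suppression can be stronger than in 5-D. An abelian gauge field on the chiral square has a complete Kaluza-Klein tower for every bounded, non-negative BLKT. If the gauge symmetry is broken on a wall that runs from the conical point inside the brane into the bulk, the couplings of the light modes to the brane are suppressed by $(L/R)^2$, against $L/R$ in 5-D. Here $L$ is the brane thickness and $R$ the compactification radius. The bound holds for walls of any shape and for any BLKT profile below a critical strength, set by the first zero of $J_1$. Both the exponent and the critical strength are optimal. At spacelike momentum, the exchange of the whole tower is suppressed by the same factor however large the BLKT is.

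## 1 Introduction

Compact extra dimensions (ED) offer geometric explanations for several features of particle physics. They have been applied to the hierarchy problem [1–3] and, in six dimensions, to the proton lifetime and the number of generations [4,5]. In Universal Extra Dimension models [6] the Standard Model (SM) fields propagate in the ED. With two ED, chiral fermions are obtained by compactifying on the chiral square [7,8].

Matter confined to a brane induces brane-localized kinetic terms (BLKT) for the bulk fields [9,10]. Their effect on the Kaluza-Klein (KK) spectrum is well understood in 5-D [11]. With two ED a delta-function BLKT has to be regularized [12,13], as is done in recent model building [14]. A brane of finite thickness avoids this step.

ED may also explain why dark matter (DM) interacts weakly with the SM, a fact often attributed to a small kinetic mixing [15,16]. Landim and Rizzo [17] placed the SM in a fat brane of width $\pi L$ at one end of an interval of length $\pi R$, and the DM at the other end. The mediator vanishes at the SM end, and its light modes couple to the SM with relative strength $L/R$. Landim [18] studied the extension to the chiral square. He concluded that a thick-brane BLKT admits no solution of the boundary conditions (BC), and hence that the mechanism does not exist in 6-D. The subsequent 6-D model [19] dropped the thick-brane BLKT for this reason, and found no power of $L/R$ in the couplings of the light modes.

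Here we reverse this conclusion and determine how much suppression 6-D provides. The thick-brane tower always exists. When the symmetry is broken on a wall that leaves the brane, the light modes have couplings of order $(L/R)^2$ at most, up to a critical BLKT that we find exactly. We also bound the DM–SM amplitude summed over the tower.

The mathematical tools are classical. We adapt Carleman's differential inequality for circular means [20], and we use Koebe's theorems [21] in the spirit of Beurling's estimate [22]. The separation between bulk and brane modes is familiar from membranes with concentrated masses [23].

Sect. 2 sets up the model and Sect. 3 constructs the tower. The couplings of individual modes are obtained in Sect. 4 and the exchange of the whole tower in Sect. 5. We conclude in Sect. 6.

## 2 Gauge field in the bulk

The ED form the square $0\le x^4,x^5\le\pi R$, with $(y,0)\sim(0,y)$ and $(y,\pi R)\sim(\pi R,y)$. This is the $Z_4$ orbifold of a torus with periods $2\pi R$ [7]. The DM sits at $O=(0,0)$, and the SM fills a thick brane $B$ around $P=(\pi R,\pi R)$. Near $P$ we use the coordinates

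$$u_1=\pi R-x^4=\rho\cos\phi,\qquad u_2=\pi R-x^5=\rho\sin\phi . \tag{1}$$

For $\rho<\pi R$ the curves of constant $\rho$ are closed circles, on which $\phi$ has period $\pi/2$. The two sides that meet at $P$ are glued into one segment, which we call the *seam*. The square brane of Ref. [18] is $0\le u_1,u_2<\pi L$, with $L=R-r$.

All BLKT are collected in a bounded function $w(x^4,x^5)\ge1$:

$$\mathcal L=-\frac14V_{AB}V^{AB}-\frac{w-1}{4}V_{\mu\nu}V^{\mu\nu}-\frac1{2w}\big(w\,\partial_\mu V^\mu-\partial_4V_4-\partial_5V_5\big)^2 . \tag{2}$$

The step function of Ref. [18] is $w=1+\beta$ in $B$ and $w=1$ elsewhere, with $\beta=\delta_A\alpha^2R^2$ in the notation used there. A BLKT on the DM brane, resolved at any finite width, may also be included in $w$.

The gauge-fixing term removes the mixing of $V_\mu$ with $V_4$ and $V_5$. Four-dimensional currents couple only to $V_\mu=\sum_nv_nV^{(n)}_\mu$, whose wave-functions obey

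$$-\Delta v_n=M_n^2\,w\,v_n,\qquad \int w\,v_nv_m=\delta_{nm}, \tag{3}$$

with $\Delta=\partial_4^2+\partial_5^2$. Integrals without limits run over the square. The folding BC are

$$v(y,0)=v(0,y),\qquad \partial_5v(y,0)=-\partial_4v(0,y), \tag{4}$$

and likewise on the seam.

To break the $U(1)$ symmetry we require $v=0$ on a closed set $K$ that does not contain $O$. We call $K$ the *wall*. Like the Dirichlet end of the 5-D interval, it describes the limit of a large localized Higgs expectation value [24]. On the wall this condition replaces Eq. (4) for the mediator, while the SM fields keep their own folding BC.

Precisely, let $\mathcal H$ be the completion, in the norm $[\int(|\nabla v|^2+v^2)]^{1/2}$, of the smooth real $Z_4$-invariant functions on the torus that vanish near $K$. A KK mode is a function $v\in\mathcal H$ such that

$$\int\nabla v\cdot\nabla\varphi=M^2\int w\,v\,\varphi\qquad\text{for all }\varphi\in\mathcal H . \tag{5}$$

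The unbroken theory corresponds to an empty $K$.

The wall cannot be reduced to the point $P$. A function that rises linearly in $\ln\rho$ from $0$ at $\rho=\epsilon$ to $1$ at $\rho=\epsilon'$ has $\int|\nabla v|^2=\pi/[2\ln(\epsilon'/\epsilon)]$. This tends to zero as $\epsilon\to0$, so the constant, massless mode survives a Dirichlet condition imposed at $P$ alone, as in Refs. [18,19].

The simplest wall is the seam. For $w=1$ its modes were given by Dobrescu and Pontón [7]. Those even under $x^4\leftrightarrow x^5$ are

$$\tilde v\propto\cos(m_jx^4)\cos(m_kx^5)+(j\leftrightarrow k),\qquad m_j=\frac{j+1/2}{R}, \tag{6}$$

with $j,k\ge0$ and $\tilde M^2=m_j^2+m_k^2$. The odd ones vanish at $O$. A tilde will always refer to $w=1$.

The SM zero modes are flat in $B$. For unit charges the 4-D couplings are therefore [17,19]

$$g_n^{\rm DM}=g_6\,v_n(O),\qquad g_n^{\rm SM}=g_6\langle v_n\rangle_B, \tag{7}$$

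where $\langle\cdot\rangle_B$ is the average over the brane. We also write $\|v\|_B^2=\int_Bv^2$.

## 3 BLKT on a thick brane

### 3.1 Existence of the tower

Since $w$ is bounded above and below, $\int wv^2$ defines a norm equivalent to that of $L^2$. By Rellich's theorem, $\mathcal H$ is compactly embedded in $L^2$. The spectral theorem then gives a complete orthonormal set of solutions of Eq. (5), with $M_1\le M_2\le\dots\to\infty$. The min-max principle gives

$$\frac{\tilde M_n}{\sqrt{\sup w}}\le M_n\le\tilde M_n . \tag{8}$$

To check the matching conditions, we lift $v_n$ and $w$ to the torus. Averaging a test function over $Z_4$ shows that the lift is a weak solution of Eq. (3) away from the wall. In two dimensions $v_n\in L^p$ for every finite $p$, so the same is true of $\Delta v_n$. Elliptic regularity [25] places $v_n$ locally in $W^{2,p}$, and hence in $C^1$.

Away from the wall, $v_n$ and both of its derivatives are thus continuous along the whole edge of the brane, corners included. The $Z_4$ invariance gives Eq. (4). For an empty wall these are all the conditions demanded in Ref. [18], and *they have a complete set of solutions for every $\beta\ge0$ and every thickness*.

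The argument of Ref. [18] excludes a particular ansatz, in which both wave numbers are multiplied by $\sqrt{1+\beta}$ inside the brane. The equation of motion fixes only the sum of their squares, and a general mode contains infinitely many plane waves.

### 3.2 A profile with explicit solutions

The point can be seen explicitly for

$$w=1+\frac\beta2\big[\theta(x^4-\pi r)+\theta(x^5-\pi r)\big], \tag{9}$$

where $\theta$ is the unit step. This agrees with the profile of Ref. [18] on the two diagonal squares, and has half the height on the remaining strips.

We take $K$ to be empty or equal to the seam. For modes even under $x^4\leftrightarrow x^5$, the folding BC become Neumann conditions, except on the wall. For odd modes they become Dirichlet conditions.

At fixed $M$, let $X_j$ and $m_j^2(M)$ be the eigenfunctions and eigenvalues of $-\partial_x^2-\frac12\beta M^2\theta(x-\pi r)$ on $[0,\pi R]$, with the corresponding BC. The products $X_jX_k$ are complete, so the KK modes are exactly

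$$v\propto X_j(x^4)X_k(x^5)\pm X_k(x^4)X_j(x^5),\qquad m_j^2(M)+m_k^2(M)=M^2 . \tag{10}$$

The left side of the last equation is continuous and non-increasing in $M^2$, and it is non-negative at $M=0$. Each pair $j\le k$ (or $j<k$ for odd modes) therefore gives exactly one mass.

For $x>\pi r$ the wave number is given by $\bar m_j^2=m_j^2+\frac12\beta(m_j^2+m_k^2)$. Matching at $x=\pi r$ gives

$$\begin{aligned}
m\tan(m\pi r)&=-\bar m\tan(\bar m\pi L)&&\text{(even, no wall)},\\
m\tan(m\pi r)&=\bar m\cot(\bar m\pi L)&&\text{(even, seam wall)},\\
m\cot(m\pi r)&=-\bar m\cot(\bar m\pi L)&&\text{(odd)}.
\end{aligned}\tag{11}$$

Denominators are to be cleared at the poles, and $m$ may be imaginary. The relevant equation holds for both $j$ and $k$, so there are two equations for the two roots.

## 4 Suppressed couplings

### 4.1 Wall of arbitrary shape

We now bound the couplings without solving for the modes. Let the brane lie within $\rho<a$, and let $a<\ell\le\pi R$. We make two assumptions:

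(i) The wall meets every circle of radius $0<\rho<\ell$.

(ii) $1\le w\le1+\beta$ for $\rho<a$, and $w=1$ for $a<\rho<\ell$.

Any connected wall that runs from $P$ to a distance $\ell$ satisfies (i). Nothing further is assumed for $\rho>\ell$. For a mass $M>0$ we define

$$\kappa=Ma\sqrt{1+\beta},\qquad h=\frac{\kappa J_1(\kappa)}{J_2(\kappa)},\qquad\gamma=h-M^2a^2 . \tag{12}$$

Let $j_{1,1}\simeq3.832$ be the first positive zero of $J_1$. For $\kappa<j_{1,1}$ the functions $J_1$, $J_2$ and $J_3$ are positive, and $h=4-\kappa J_3/J_2$ lies between $0$ and $4$.

Our main result is the following. *If $M\ell\le\sqrt2$, $\kappa<j_{1,1}$ and $\gamma>0$, then every finite-energy solution of $-\Delta v=M^2wv$ in $\rho<\ell$ that vanishes on the wall satisfies*

$$\int_{\rho<a}v^2\le\frac{192}{\gamma^2}\Big(\frac a\ell\Big)^6\int_{\rho<\ell}v^2 . \tag{13}$$

We prove it by comparing $v$ with a radial function. Let $\bar w=1+\beta$ for $\rho<a$ and $\bar w=1$ for $\rho>a$. Let $F$ be the $C^1$ solution of

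$$\mathcal DF\equiv F''+\frac{F'}\rho-\frac{4F}{\rho^2}=-M^2\bar wF \tag{14}$$

that equals $J_2(\kappa\rho/a)$ for $\rho\le a$. It obeys $aF'(a)=(h-2)F(a)$.

**Growth of $F$.** The function $T=\rho^{-2}+M^2/2$ satisfies $(\mathcal D+M^2)T=M^2(M^2/2-\rho^{-2})\le0$ for $\rho\le\ell$. Outside the brane, the Wronskian $W=\rho(F'T-FT')$ therefore has

$$W'=-\rho F(\mathcal D+M^2)T\ge0$$

as long as $F\ge0$. Its initial value is

$$W(a)=\frac{F(a)}{a^2}\Big[h+\frac{h-2}2M^2a^2\Big]\ge\frac{\gamma F(a)}{a^2}>0 . \tag{15}$$

Since $(F/T)'=W/(\rho T^2)$, the function $F$ stays positive up to $\ell$. The combination $\rho^2T$ is increasing and lies between $1$ and $2$. For $a\le\rho\le\ell$ it follows that

$$\begin{aligned}
F(\rho)&=T(\rho)\Big[\frac{F(a)}{T(a)}+\int_a^\rho\frac{W(\sigma)\,d\sigma}{\sigma T(\sigma)^2}\Big]\\
&\ge F(a)\Big[\frac{a^2}{\rho^2}+\frac\gamma8\Big(\frac{\rho^2}{a^2}-\frac{a^2}{\rho^2}\Big)\Big]\ge\frac\gamma8F(a)\frac{\rho^2}{a^2},
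\end{aligned}\tag{16}$$

where the last step uses $\gamma<4$.

**Comparison with $v$.** By assumption (i), the function $v$ has a zero on each circle. Cutting the circle there gives an interval of length $\pi/2$ with Dirichlet ends, so

$$\int d\phi\,(\partial_\phi v)^2\ge4\int d\phi\,v^2 . \tag{17}$$

This holds for smooth functions vanishing near $K$. By approximation it holds, for almost every $\rho$, on all of $\mathcal H$.

Define $f^2(\rho)=\int d\phi\,v^2$. Then $ff'=\int d\phi\,v\,\partial_\rho v$ and $f'^2\le\int d\phi\,(\partial_\rho v)^2$. We insert $\varphi=\chi(\rho)v$ in Eq. (5), with $\chi\ge0$ smooth and compactly supported in $(0,\ell)$. Using Eq. (17) and $w\le\bar w$ we find

$$\int_0^\ell\rho\,d\rho\,\Big[f'(\chi f)'+\Big(\frac4{\rho^2}-M^2\bar w\Big)\chi f^2\Big]\le0 . \tag{18}$$

Now set $f=qF$ and subtract Eq. (14) integrated against $\chi q^2F$. The inequality becomes $\int\rho F^2q'(\chi q)'\,d\rho\le0$. Dropping the non-negative term with $\chi q'^2$ leaves

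$$\int_0^\ell Y\chi'\,d\rho\le0,\qquad Y=\rho F^2(q^2)' . \tag{19}$$

Thus $Y$ is non-decreasing.

Suppose that $Y$ were negative somewhere. It would then stay below a negative constant all the way to $\rho=0$. Since $F\sim\rho^2$ there, $q^2$ would grow at least as $\rho^{-4}$, and $f^2$ would be bounded away from zero. But Eq. (17) bounds $4\int f^2d\rho/\rho$ by the finite energy of $v$, a contradiction. Hence $Y\ge0$, and $f/F$ is non-decreasing.

This monotonicity gives

$$\int_{\rho<a}v^2\le\frac{\int_0^aF^2\rho\,d\rho}{\int_a^\ell F^2\rho\,d\rho}\int_{a<\rho<\ell}v^2 . \tag{20}$$

The numerator is $\frac12a^2(J_2^2-J_1J_3)\le\frac12a^2F(a)^2$, with the Bessel functions evaluated at $\kappa$. By Eq. (16) the denominator is at least $\gamma^2F(a)^2(\ell^6-a^6)/(384a^4)$. The ratio is therefore at most $Ca^6/(\ell^6-a^6)$, with $C=192/\gamma^2$. Since $C>1$, rearranging gives Eq. (13).

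For a normalized KK mode the integral on the right of Eq. (13) is at most $1$. The square brane has $a=\sqrt2\pi L$, and the Cauchy–Schwarz inequality yields

$$|g_n^{\rm SM}|\le\frac{16\sqrt6\,\pi^2}{\gamma}\,\frac{g_6L^2}{\ell^3}. \tag{21}$$

For a mode with $M_n\sim1/R$ and a wall that extends into the bulk, we may take $\ell\sim R$. The coupling is then smaller than the natural 4-D value $g_6/R$ by a factor of order $(L/R)^2$. The bound is uniform in the shape of the wall and in the profile of the BLKT. We have not optimized its numerical constant.

### 4.2 Wall along the seam

We next compute the leading term for the seam wall, which shows that the exponent $2$ is attained. Let $w=1+\beta$ in $B$ and $w=1$ elsewhere. We write $B=a\hat B$, with $\hat B$ a fixed open subset of the unit quarter disc. We send $a\to0$ at fixed $R$, with $\beta a^2\to b\ge0$.

Consider a non-degenerate level $(j,k)$ of Eq. (6). Let it be the $n$-th in the free spectrum, and suppose that

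$$\kappa_*\equiv\tilde M_n\sqrt b<j_{1,1}. \tag{22}$$

By Eq. (8), the bound (13) applies to the first $n$ modes with $\gamma$ bounded away from zero. Hence $\|v_i\|_B=O(a^3)$ for $i\le n$. The min-max principle, applied to the span of these modes, gives

$$\tilde M_n^2\Big(1-\beta\sum_{i\le n}\|v_i\|_B^2\Big)\le M_n^2\le\tilde M_n^2 . \tag{23}$$

The mass shift is therefore $O(a^4)$.

The mode equation can be written as

$$(-\Delta-M_n^2)v_n=M_n^2\beta\,1_B\,v_n . \tag{24}$$

Eq. (17) implies $\|\varphi\|_B\le\frac a2\|\nabla\varphi\|$ for every $\varphi\in\mathcal H$, where $\|\cdot\|$ is the $L^2$ norm on the square. The right side of Eq. (24), integrated against $\varphi$, is thus $O(a^2)\|\nabla\varphi\|$. All other free levels remain at a finite distance from $M_n^2$. Expanding in the free modes, and choosing the sign of $v_n$, we obtain

$$v_n=c\,\tilde v_n+\varphi_a,\qquad c\to1,\qquad\|\nabla\varphi_a\|=O(a^2). \tag{25}$$

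Interior regularity near $O$ then gives $v_n(O)\to\tilde v_n(O)$.

To find $v_n$ inside the brane we use the coordinates $\xi_i=u_i/a$, with radius $\varrho=\rho/a$. From Eq. (6),

$$a^{-2}\tilde v_n\to C_n\,\xi_1\xi_2,\qquad C_n=(-1)^{j+k}m_jm_k\,\tilde v_n(O).$$

The energy $\int|\nabla\varphi|^2$ is scale invariant in two dimensions, so the functions $a^{-2}\varphi_a$ have bounded energy in the variables $\xi_i$. By Rellich's theorem, $a^{-2}v_n$ converges along subsequences, locally in $L^2$, to a function $C_n\Psi$ on the quadrant. The limit vanishes on the two edges and satisfies

$$-\Delta_\xi\Psi=\kappa_*^2\,1_{\hat B}\Psi,\qquad\int|\nabla(\Psi-\xi_1\xi_2)|^2<\infty . \tag{26}$$

This problem has only one solution, because every finite-energy function $\psi$ that vanishes on the edges obeys

$$\int|\nabla\psi|^2\ge j_{1,1}^2\int_{\varrho<1}\psi^2 . \tag{27}$$

To see this, expand $\psi$ in $\sin m\phi$ with $m=2,4,\dots$ The energy outside $\varrho=1$ is minimized by the profile $\varrho^{-m}$. The lowest eigenvalue $\lambda^2$ in each channel then solves $\lambda J_m'(\lambda)+mJ_m(\lambda)=\lambda J_{m-1}(\lambda)=0$, and the smallest positive root occurs for $m=2$. Equality in Eq. (27) holds for

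$$\psi_*=\sin2\phi\times\begin{cases}J_2(j_{1,1}\varrho),&\varrho\le1,\\ J_2(j_{1,1})\,\varrho^{-2},&\varrho>1.\end{cases} \tag{28}$$

Let $\mathcal G$ be the Dirichlet Green operator of the quadrant. By Eqs. (22) and (27), the solution of Eq. (26) is the convergent series

$$\Psi=\sum_{p\ge0}\kappa_*^{2p}(\mathcal G1_{\hat B})^p\,\xi_1\xi_2 .$$

Every term is positive and grows when $\hat B$ is enlarged. For the full quarter disc, matching at $\varrho=1$ gives

$$\Psi=\frac{2J_2(\kappa_*\varrho)}{\kappa_*J_1(\kappa_*)}\sin2\phi\qquad(\varrho\le1). \tag{29}$$

Using $J_2(x)\le x^2/8$, we arrive at the following result for every $\hat B$:

$$\frac{g_n^{\rm SM}}{g_n^{\rm DM}}=(-1)^{j+k}m_jm_k\,\langle u_1u_2\rangle_B\,\big[\mathcal F+o(1)\big],\qquad1\le\mathcal F\le\frac{\kappa_*}{2J_1(\kappa_*)}, \tag{30}$$

where $\mathcal F=\langle\Psi\rangle_{\hat B}/\langle\xi_1\xi_2\rangle_{\hat B}$. For the quarter disc the form factor is

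$$\mathcal F=\frac{16\,[2-2J_0(\kappa_*)-\kappa_*J_1(\kappa_*)]}{\kappa_*^3J_1(\kappa_*)} . \tag{31}$$

It equals $1$ at $\kappa_*=0$ and has a simple pole at $j_{1,1}$. The factor $1/\gamma$ in the general bound thus has the correct order.

For the square brane of Ref. [18], let $\delta=\beta\pi^2L^2/R^2$ be the integrated strength of the BLKT. The lightest mode has $\tilde M_1^2=1/(2R^2)$ and $\kappa_*^2=\delta$. For every $\delta<j_{1,1}^2\simeq14.68$,

$$\frac{g_1^{\rm SM}}{g_1^{\rm DM}}=\frac{\pi^2}{16}\frac{L^2}{R^2}\big[\mathcal F+o(1)\big],\qquad1\le\mathcal F\le\frac{\sqrt\delta}{2J_1(\sqrt\delta)} . \tag{32}$$

For example, $\delta=1$ gives $1\le\mathcal F<1.14$. The prefactor is the square of the ratio $\pi L/4R$ found in 5-D without BLKT [17].

### 4.3 Beyond the critical BLKT

The condition $\kappa<j_{1,1}$ cannot be relaxed. Take the seam wall and the quarter-disc brane, now with $\tilde M_1^2b>j_{1,1}^2$.

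As a trial function we use $\psi_*(u_1/a,u_2/a)$, cut off smoothly at a fixed radius below $\pi R$. The cutoff changes its energy by $O(a^4)$, so

$$\limsup_{a\to0}M_1^2\le\frac{j_{1,1}^2}{b}<\tilde M_1^2 . \tag{33}$$

We also have $\tilde M_1^2\int v_1^2\le\int|\nabla v_1|^2=M_1^2$. The normalization in Eq. (3) then implies

$$\beta\|v_1\|_B^2\ge1-M_1^2/\tilde M_1^2, \tag{34}$$

and the right side stays away from zero.

The lightest mode can be chosen non-negative. In the variables $\xi_i$ it has bounded energy and, by Eq. (34), an $L^2(\hat B)$ norm bounded away from zero. By Rellich's theorem, each of its limits on $\hat B$ is a non-negative function that is not identically zero. Therefore

$$\liminf_{a\to0}\,g_1^{\rm SM}>0 . \tag{35}$$

This mode is not suppressed at all, although Eq. (33) shows that $\limsup\kappa\le j_{1,1}$. The critical value in Sect. 4.1 is thus optimal.

In this regime the suppression moves to the DM side. Let $\tilde G$ solve $(-\Delta-M_1^2)\tilde G=\delta_O$ and vanish on the wall. By Eq. (33) its $L^2$ norm stays bounded, so Eq. (13) with $\beta=0$ gives $\|\tilde G\|_B=O(a^3)$. From Eq. (24) and $\beta\|v_1\|_B^2\le1$,

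$$|v_1(O)|=M_1^2\beta\,\Big|\int_B\tilde G\,v_1\Big|\le M_1^2\sqrt\beta\,\|\tilde G\|_B=O(a^2). \tag{36}$$

## 5 Exchange of the whole tower

DM scattering and annihilation involve the sum over all modes [17,19],

$$\mathcal A(s)=\sum_n\frac{g_n^{\rm DM}g_n^{\rm SM}}{M_n^2-s}=g_6^2\langle G_s\rangle_B, \tag{37}$$

where $s$ is the squared four-momentum transfer. The propagator $G_s$ solves $(-\Delta-sw)G_s=\delta_O$ and vanishes on the wall. It has only a logarithmic singularity at $O$, so its mode expansion converges in $L^2$. In this section $B$ is the square brane, and $K$ is a connected wall that contains $P$ and at least one other point.

For timelike $s$ away from the poles, $G_s$ solves the homogeneous equation near $P$. Under the assumptions of Sect. 4.1, with $M=\sqrt s$, Eq. (13) gives

$$|\mathcal A(s)|\le\frac{16\sqrt6\,\pi^2}{\gamma}\frac{g_6L^2}{\ell^3}\Big[\sum_n\frac{(g_n^{\rm DM})^2}{(M_n^2-s)^2}\Big]^{1/2}. \tag{38}$$

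For $s\le0$ no restriction on the BLKT is needed. The maximum principle gives $G_s\ge0$, and therefore $G_0-G_s=|s|(-\Delta)^{-1}wG_s\ge0$. Hence

$$0\le\mathcal A(s)\le\mathcal A(0)\qquad(s\le0). \tag{39}$$

The static propagator $G_0$ does not depend on $w$, and it can be studied by conformal mapping. Let $\wp$ be the Weierstrass function with periods $2\pi R$ and $2\pi iR$, and define

$$\zeta=\frac{e_1^2}{\wp(u_1+iu_2)^2},\qquad e_1=\wp(\pi R)=\frac{\Gamma(1/4)^4}{32\pi^3R^2}. \tag{40}$$

Since $\wp(iz)=-\wp(z)$, the function $\zeta$ is $Z_4$ invariant. It has degree four on the torus, so it maps the chiral square one-to-one onto the Riemann sphere. It sends $P$ to $0$, $O$ to $\infty$ and the seam to $[0,1]$. Near $P$,

$$\sqrt\zeta=e_1(u_1+iu_2)^2\,[1+O(\rho^4/R^4)] . \tag{41}$$

By conformal invariance, $g=2\pi G_0$ is the Green function of the complement of the wall, with pole at $\zeta=\infty$.

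Let $\zeta_K=\max_K|\zeta|$. Because $K$ is connected, the component of its complement that contains $\infty$ is simply connected. We write it as $1/\zeta=\Phi(\tau)$, with $\Phi$ univalent in the unit disc and $\Phi(0)=0$. Then $|\tau|=e^{-g}$.

Koebe's theorems [21] state that the image of $\Phi$ contains the disc of radius $|\Phi'(0)|/4$ about the origin, and that $|\Phi(\tau)|\le|\Phi'(0)|\,|\tau|/(1-|\tau|)^2$. Our $\Phi$ omits a value of modulus $1/\zeta_K$. Hence $|\Phi'(0)|\le4/\zeta_K$, and $\sinh^2(g/2)\le|\zeta|/\zeta_K$. On the other hand, enlarging the wall to the disc $|\zeta|\le\zeta_K$ can only lower $g$. Together these give

$$\frac1{2\pi}\ln\frac{|\zeta|}{\zeta_K}\le G_0\le\frac1\pi\,\mathrm{arcsinh}\sqrt{\frac{|\zeta|}{\zeta_K}} . \tag{42}$$

For the seam, the Green function of the segment $[0,1]$ gives

$$G_0=\frac1\pi\big|\,\mathrm{Im}\arcsin\sqrt\zeta\,\big| . \tag{43}$$

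This saturates the upper bound along the diagonal of the square, where $\zeta<0$. Averaging with $\langle u_1u_2\rangle_B=\pi^2L^2/4$, we find *for any BLKT*

$$\mathcal A_{\rm seam}(0)=\frac{\Gamma(1/4)^4}{64\pi^2}\,g_6^2\,\frac{L^2}{R^2}\,\big[1+O(L^4/R^4)\big]. \tag{44}$$

The coefficient is about $0.274$.

For a general wall we use the upper bound in Eq. (42) and $\langle\rho^2\rangle_B=2\pi^2L^2/3$. *For any BLKT and all $s\le0$*,

$$0\le\mathcal A(s)\le\frac{\Gamma(1/4)^4}{48\pi^2\sqrt{\zeta_K}}\,g_6^2\,\frac{L^2}{R^2}\,\big[1+O(L^4/R^4)\big]. \tag{45}$$

Every wall that joins $P$ to the conical point $(\pi R,0)$ has $\zeta_K\ge1$. At leading order, no such wall gives more than $4/3$ of the amplitude in Eq. (44).

The lower bound in Eq. (42) shows that the wall must be extended. If it reaches only a distance $d\ll R$ from $P$, then $\zeta_K\simeq e_1^2d^4$, and $G_0\ge\frac2\pi\ln(\rho/d)$ near $P$, up to corrections that vanish as $L/R\to0$ and $d/R\to0$. For $d\le\pi L/2$, the amplitude $\mathcal A(0)$ is therefore bounded below by a positive constant times $g_6^2$. For $L\ll d\ll R$, Eq. (45) gives a suppression $(L/d)^2$.

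## 6 Conclusions

We have shown that a BLKT on a thick brane is consistent with the BC of the chiral square, for any thickness and any bounded, non-negative profile. This removes the obstruction reported in Ref. [18].

The suppressed coupling mechanism also extends to 6-D, provided that the symmetry is broken on a wall that leaves the brane. Breaking confined to the core of the brane gives no suppression of the static amplitude. With a wall that reaches into the bulk, the light modes couple to the SM with relative strength at most of order $(L/R)^2$, whatever the shape of the wall. The seam attains this power, so a coupling ratio of $10^{-4}$ needs only $L/R\sim10^{-2}$.

The bound on individual modes holds up to $Ma\sqrt{1+\beta}=j_{1,1}$ in the limit of small thickness. Beyond this value the lightest mode can become trapped on the brane, in which case it couples weakly to the DM instead. The spacelike DM–SM amplitude remains suppressed on both sides of the transition.

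The derivation of Eq. (13) also applies to a scalar mediator, since a non-negative mass term can be dropped in Eq. (18). Higgs-portal couplings, which involve $\langle v_nv_m\rangle_B$, are then suppressed by $(L/R)^4$ under the same assumptions.

Our results hold at tree level, in a flat background and in the Dirichlet limit of the wall. A finite Higgs expectation value on the wall and the resulting DM relic abundance remain to be studied.
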